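\documentclass[11pt]{llncs}

\usepackage{boxedminipage}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\def\C{\mathcal{C}}
\def\M{\mathcal{M}}

\title{Recoloring $P_5$-Free Graphs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The reachability problem for colorings asks whether one $k$-coloring of a graph can be turned into another by recoloring single vertices, with every intermediate coloring proper. It is PSPACE-complete for $k\ge 4$. We prove that for every fixed $k$ it can be solved in polynomial time on graphs with no induced five-vertex path $P_5$. On these graphs we also decide in polynomial time whether all $k$-colorings can be turned into each other, and we show that polynomially many steps always suffice when a transformation exists. For $P_6$-free graphs and $k\ge 5$ we prove PSPACE-completeness. This gives a dichotomy for $H$-free graphs with $H$ connected: reachability is polynomial for all $k$ if $H$ is an induced subgraph of $P_5$, and PSPACE-complete for some $k$ otherwise. We also show that the list version is PSPACE-complete on $P_5$-free graphs with a fixed number of colors, although list coloring itself is polynomial there.
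\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em $k$-color graph} $\C_k(G)$ has a node for every proper $k$-coloring of a graph $G$, and an edge for every pair of colorings that differ on a single vertex. It is among the most studied objects in the area of reconfiguration. Since it can have exponentially many nodes, even its most basic properties are hard to test. The two standard questions are the following.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{$\C_k$-Reachability}\\[2pt]
\begin{tabular}{ r p{0.8\textwidth}}
\textit{~~~~Instance:} & a graph $G$ and $k$-colorings $\alpha$ and $\beta$ of $G$.\\
\textit{Question:} & do $\alpha$ and $\beta$ lie in the same component of $\C_k(G)$?
\end{tabular}
\end{boxedminipage}
\end{center}

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{$\C_k$-Connectivity}\\[2pt]
\begin{tabular}{ r p{0.8\textwidth}}
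\textit{~~~~Instance:} & a $k$-colorable graph $G$.\\
\textit{Question:} & is $\C_k(G)$ connected?
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
{\sc $\C_k$-Reachability} is polynomial-time solvable for $k\le 3$~\cite{CHJ11}. For $k\ge 4$ it is PSPACE-complete even on bipartite graphs, and components of $\C_k(G)$ can have superpolynomial diameter~\cite{BC09}. {\sc $\C_k$-Connectivity} is coNP-complete already for $k=3$~\cite{CHJ09}.

Restricting the input helps less than one might expect. For suitable constants $k$, reachability remains PSPACE-complete on graphs of bounded bandwidth~\cite{Wr18}, on chordal graphs~\cite{HIZ19} and on line graphs~\cite{OSIZ18}. Bonsma and Paulusma~\cite{BP19} called for algorithmic techniques that locate the border of tractability. They developed dynamic programming over {\em contracted solution graphs} and used it to solve the problem on $(k-2)$-connected chordal graphs. Hatanaka, Ito and Zhou gave polynomial-time algorithms for split graphs and trivially perfect graphs~\cite{HIZ19} and, for fixed $k$, for graphs of bounded modular-width~\cite{HIZ18}.

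For the {\sc $k$-Coloring} problem itself, this border is usually drawn in terms of {\em $H$-free} graphs, which are the graphs with no induced copy of $H$. The main positive result is due to Ho\`ang et al.~\cite{HKLSS10}: {\sc $k$-Coloring}, even with lists, is polynomial-time solvable on $P_5$-free graphs for every $k$. Huang~\cite{Hu16} showed that this fails for $P_6$-free graphs, unless $\mathrm{P}=\mathrm{NP}$.

The $k$-color graphs of $P_5$-free graphs have also received much attention~\cite{BCS24,FM22,LMMSW24}, mostly through sufficient conditions for connectivity and through counterexamples. They can be disconnected even when $k$ is quadratic in the chromatic number~\cite{LMMSW24}. To our knowledge, the complexity of the two problems above on $P_5$-free graphs was open for $k\ge4$.

\subsection{Results}

Our main result (Theorem~\ref{thm:main}) settles both problems.

\medskip
\noindent
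{\it For every fixed $k$, {\sc $\C_k$-Reachability} and {\sc $\C_k$-Connectivity} are polynomial-time solvable on $P_5$-free graphs $G$, and every component of $\C_k(G)$ has polynomial diameter.}

\medskip
\noindent
We show that {\sc $\C_k$-Reachability} is PSPACE-complete on $P_6$-free graphs for every $k\ge5$. Together with the known hardness results, this classifies all connected graphs $H$ (Corollary~\ref{cor:dichotomy}).

\medskip
\noindent
{\it For connected $H$, {\sc $\C_k$-Reachability} on $H$-free graphs is polynomial-time solvable for every $k$ if $H$ is an induced subgraph of $P_5$, and PSPACE-complete for some $k$ otherwise.}

\medskip
\noindent
Although this is the same border as for {\sc $k$-Coloring}, a coloring algorithm for a class does not imply a recoloring algorithm. We prove that for some fixed $k$, the list version of {\sc $\C_k$-Reachability} is PSPACE-complete on $P_5$-free graphs, and the ordinary version is PSPACE-complete on $2P_3$-free graphs. On both classes {\sc List $k$-Coloring} is polynomial-time solvable~\cite{CHS24,HKLSS10}. We prove hardness for $(P_4+P_2)$-free graphs as well. The classification for disconnected $H$ remains incomplete, but only for induced subgraphs of $P_5+sP_1$ and $P_3+sP_2$.

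\subsection{Methodology}

In Section~\ref{sec:prime} we prove that induced matchings in prime $k$-colorable $P_5$-free graphs have size bounded by a function of $k$. Hence every quotient in the modular decomposition has only polynomially many maximal independent sets.

In Section~\ref{sec:algorithm} we solve both problems on all graphs with this property. As in~\cite{BP19}, we replace the solution graph by a graph of polynomial size. Its nodes, called {\em frames}, distribute the colors over the modules. The difficulty is that the modules have internal states, and these determine which frames can be reached. We show that a module influences the rest of the graph only through the least number of colors to which it can be reduced. These numbers improve monotonically as more frames are reached, so they can be found by a fixed-point iteration.

Modular decomposition has been used for recoloring before. The algorithm of~\cite{HIZ18} deletes identical modules and needs the prime quotients to have bounded size. Belavadi, Cameron and Sintiari~\cite{BCS24} replace each module by a clique, in the setting where all proper induced subgraphs have connected color graphs once a spare color is available. Our algorithm needs neither assumption. The hardness results are in Section~\ref{sec:hard}.

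\section{Preliminaries}
\label{sec:pre}

Graphs are finite and simple, and $n$ is the number of vertices. We write $[k]=\{1,\ldots,k\}$. The path on $r$ vertices is $P_r$, the disjoint union of $G$ and $H$ is $G+H$, and $sH$ consists of $s$ disjoint copies of $H$. We identify a vertex set with the subgraph that it induces.

Colorings are proper and take values in $[k]$. The number of colors used by $\sigma$ is $|\sigma|$. A {\em renaming} of $\sigma$ is a coloring $\pi\circ\sigma$, where $\pi$ is a permutation of $[k]$. For $P\subseteq[k]$, the graph $\C_P(G)$ is the subgraph of $\C_k(G)$ induced by the colorings with all colors in $P$. A {\em recoloring sequence} is a walk in $\C_k(G)$. In the {\em list version} of {\sc $\C_k$-Reachability}, each vertex $v$ must keep its color in a given list $L(v)\subseteq[k]$. Both versions belong to PSPACE~\cite{BC09}.

A vertex $x\notin D$ is {\em complete} to a set $D$ if it is adjacent to all of $D$, {\em anticomplete} to $D$ if it has no neighbor in $D$, and {\em mixed} on $D$ otherwise. The first two terms extend to pairs of disjoint sets. A {\em module} is a nonempty set on which no vertex is mixed. A graph is {\em prime} if its only modules are the singletons and the whole vertex set.

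If $V(G)$ is partitioned into modules $M_1,\ldots,M_q$, the {\em quotient} $Q$ has vertex set $[q]$, and $ij$ is an edge when $M_i$ is complete to $M_j$. It is isomorphic to an induced subgraph of $G$. By Gallai's theorem (see~\cite{HP10}), every connected graph with $n\ge2$ has such a partition with $q\ge2$ and $Q$ complete or prime. For a disconnected graph we take the components. Recursing on the parts gives the {\em decomposition tree}, which has $O(n)$ nodes and can be computed in polynomial time.

\begin{thm}[\cite{BY89,TIAS77}]
\label{thm:mis}
For fixed $s$, an $sP_2$-free graph has $O(n^{2s})$ maximal independent sets, and they can be listed in polynomial time.
\end{thm}

\section{Prime $P_5$-Free Graphs}
\label{sec:prime}

We start from a standard observation about $P_5$-free graphs.

\medskip
\noindent
$(*)$ {\it No vertex is mixed on two connected sets that are anticomplete to each other.}

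\medskip
\noindent
Indeed, such a vertex $x$ is mixed on an edge $ab$ of one set and an edge $a'b'$ of the other. If $a$ and $a'$ are its neighbors, then $b,a,x,a',b'$ is an induced $P_5$.

\begin{thm}
\label{thm:prime}
Let $k\ge2$. Every prime $k$-colorable $P_5$-free graph is $sP_2$-free for $s=(3k)^{k-1}$.
\end{thm}

\begin{proof}
Let $G$ be such a graph. For $j\ge2$, a {\em $j$-family} is a collection of pairwise anticomplete connected sets, each containing a clique of size $j$. We prove that if $G$ has a $j$-family of size $m\ge2$, then it has a $(j+1)$-family of size at least $m/(3k)$. An induced $sP_2$ is a 2-family of size $s$. So $k-1$ applications of this claim would produce a clique of size $k+1$, which is impossible.

Choose a $j$-family $D_1,\ldots,D_m$ whose union is as large as possible. Since $G$ is prime, for each $p$ some vertex $x_p$ is mixed on $D_p$. It lies in none of the sets. By $(*)$, it is complete or anticomplete to every other set, so the vertices $x_p$ are distinct. It is complete to some $D_{r(p)}$ with $r(p)\ne p$, as otherwise we could add it to $D_p$. Let $b_p\in D_p$ be a non-neighbor of $x_p$.

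We claim that {\it two distinct nonadjacent vertices $x_p$ and $x_q$ cannot both be complete to a set $D_r$ with $r\notin\{p,q\}$}. Suppose that they are, and take $d\in D_r$. If $x_q$ is anticomplete to $D_p$, then so is the connected set $\{x_q,d\}$. The vertex $x_p$ is mixed on both this set and $D_p$, contrary to $(*)$. So $x_q$ is complete to $D_p$, and by symmetry $x_p$ is complete to $D_q$. But now $b_q,x_p,d,x_q,b_p$ is an induced $P_5$. This proves the claim.

Consider the graph on $[m]$ with the edges $\{p,r(p)\}$. None of its subgraphs has more edges than vertices, so it is 3-colorable. As $G$ is $k$-colorable, we can therefore choose $J\subseteq[m]$ with $|J|\ge m/(3k)$ such that the vertices $x_p$ with $p\in J$ are pairwise nonadjacent, and $r(p)\notin J$ for all $p\in J$.

Let $p,q\in J$ be distinct. By the claim, $x_p$ is not complete to $D_{r(q)}$. Hence $r(p)\ne r(q)$, and $x_p$ is anticomplete to $D_{r(q)}$. So the sets $D_{r(p)}\cup\{x_p\}$ with $p\in J$ form a $(j+1)$-family.\qed
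\end{proof}

\section{Recoloring Along the Modular Decomposition}
\label{sec:algorithm}

The lemmas in this section hold for all graphs and all $k$. In the recursion we apply them with $k$ replaced by smaller numbers.

\subsection{Colorings with a Moving Palette}

The set of colors available to a module changes as its neighbors are recolored. We therefore need a notion of reachability that bounds only the size of this set.

Let $t\le k$, and let $\sigma$ and $\tau$ be colorings of $G$ with at most $t$ colors each. We write $\sigma\approx_t\tau$ if there is a recoloring sequence from $\sigma$ to $\tau$ in which every two consecutive colorings together use at most $t$ colors. The equivalence classes are called {\em $t$-classes}. Let $\mu_t(\sigma)$ be the least value of $|\tau|$ in the $t$-class of $\sigma$. This number is invariant under renaming, and does not increase with $t$. Part~(a) of the next lemma is well known.

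\begin{lem}
\label{lem:palette}
Let $P\subseteq[k]$ with $|P|=t$, and let $\sigma$ be a node of $\C_P(G)$.
\begin{enumerate}[(a)]
\item If $|\sigma|<t$, then every renaming of $\sigma$ with colors in $P$ is at distance at most $2n$ from $\sigma$ in $\C_P(G)$.
\item If $\mu_t(\sigma)<t$, then the $t$-class of $\sigma$ is closed under renaming. If $\mu_t(\sigma)=t$, then every member of this class uses exactly the colors in $P$.
\item The component of $\sigma$ in $\C_P(G)$ consists of the members of its $t$-class that have all colors in $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Move a color class to its target color whenever that color is unused. If no misplaced class can move, then every misplaced class occupies the target of another. In that case move one of them to an unused color, which is the target of no class. Each class moves at most twice.

(b) Suppose that the class contains $\sigma^*$ with $|\sigma^*|<t$. The procedure in (a), run with all of $[k]$, reaches any renaming of $\sigma^*$ and never has more than $|\sigma^*|+1$ colors in use. So the class contains all renamings of $\sigma^*$. Permutations of $[k]$ preserve $\approx_t$, so the class is closed under renaming. If $\mu_t(\sigma)=t$, then consecutive colorings in a sequence must use the same $t$ colors.

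(c) The component is contained in the class. If $\mu_t(\sigma)=t$, the converse follows from~(b), so let $\mu_t(\sigma)<t$. Every member of the class has a renaming in the component. To see this, follow a sequence from $\sigma$ and maintain a renamed copy with colors in $P$. When a step introduces a new color, fewer than $t$ colors are in use, so the copy can take an unused color of $P$.

In particular, the component contains a coloring with fewer than $t$ colors. By~(a), it is then invariant under all permutations of $P$. So it contains every member of the class with colors in $P$.\qed
\end{proof}

By (b) and (c), $\mu_t(\sigma)$ is also the least number of colors used in the component of $\sigma$ in $\C_P(G)$.

\subsection{Frames}

Let $G$ be partitioned into modules $M_1,\ldots,M_q$ with quotient $Q$. We write $\alpha_i$ for the restriction of a coloring $\alpha$ to $M_i$.

A {\em frame} is a tuple $F=(I_1,\ldots,I_k)$ of maximal independent sets of $Q$. It gives the module $M_i$ the {\em palette} $F(i)=\{c : i\in I_c\}$. A coloring {\em fits} $F$ if it uses only colors from $F(i)$ on $M_i$, for every $i$.

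Adjacent modules have disjoint palettes. So in a coloring that fits $F$, each module can be recolored within its palette regardless of the others. Moreover, any two equal or adjacent colorings fit a common frame. Indeed, if each of two modules receives color $c$ in at least one of the colorings, then both receive $c$ in the same coloring, so they are nonadjacent.

For a vector $m=(m_1,\ldots,m_q)$ of positive integers, we define the {\em frame graph} $\Phi(m)$ as follows.
\begin{itemize}
\item Its nodes are the frames $F$ with $|F(i)|\ge m_i$ for all $i$.
\item Distinct nodes $F$ and $F'$ are adjacent if $|F(i)\cap F'(i)|\ge m_i$ for all $i$.
\end{itemize}
Vectors are compared coordinatewise. Note that $\Phi(m)$ grows when $m$ decreases. For a set $R$ of frames, let $t_i(R)=\max_{F\in R}|F(i)|$.

\begin{lem}[Transport]
\label{lem:transport}
Let $F$ and $F'$ lie in a component $R$ of $\Phi(m)$. Every coloring $\gamma$ that fits $F$ and has $|\gamma_i|\le m_i$ for all $i$ can be recolored, in at most $2n|R|$ steps, to a coloring $\gamma'$ that fits $F'$. Here $\gamma'_i$ is a renaming of $\gamma_i$, it satisfies $\gamma'_i\approx_{t_i(R)}\gamma_i$, and it does not depend on the colorings of the other modules.
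\end{lem}

\begin{proof}
Fix a path from $F$ to $F'$. It suffices to treat one edge, so let $F$ and $F'$ be adjacent. If the colors of $\gamma_i$ lie in $F'(i)$, do nothing. Otherwise $|F(i)|>|F(i)\cap F'(i)|\ge|\gamma_i|$. Then Lemma~\ref{lem:palette}(a) lets us rename $\gamma_i$ into $F(i)\cap F'(i)$, using only colors of $F(i)$.\qed
\end{proof}

A module that gets a larger palette may be able to give up a color, and this may open the way to further frames. The following iteration records the process. Let $\alpha$ be a coloring that fits a frame $F_0$. Put $m^0_i=|\alpha_i|$, and for $j\ge0$ let
\begin{equation}
\label{eq:iteration}
R^j=\mbox{the component of $F_0$ in $\Phi(m^j)$},\qquad m^{j+1}_i=\mu_{t_i(R^j)}(\alpha_i).
\end{equation}
We have $m^1\le m^0$. If $m^{j+1}\le m^j$, then $R^j\subseteq R^{j+1}$ and so $m^{j+2}\le m^{j+1}$. Hence the iteration becomes constant within $kq$ rounds. We call its limit $(R_\alpha,m_\alpha)$.

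\begin{lem}
\label{lem:component}
Let $K$ be the component of $\alpha$ in $\C_k(G)$. Write $R=R_\alpha$, $m=m_\alpha$ and $t_i=t_i(R)$.
\begin{enumerate}[(a)]
\item If $\beta\in K$, then $\beta_i\approx_{t_i}\alpha_i$ and $|\beta_i|\ge m_i$ for all $i$, and every frame that $\beta$ fits lies in $R$.
\item For every $F\in R$, some $\gamma\in K$ fits $F$ and has $|\gamma_i|=m_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\beta$ fits some $F\in R$ and that $\beta_i\approx_{t_i}\alpha_i$ for all $i$. This holds for $\beta=\alpha$. Then $|\beta_i|\ge\mu_{t_i}(\alpha_i)=m_i$. If $\beta$ also fits $F'$, then $|F(i)\cap F'(i)|\ge m_i$ for all $i$, so $F'\in R$.

Now let $\beta'$ be adjacent to $\beta$, and let $F'$ be a frame that both fit. Then $F'\in R$, and $\beta_i$ and $\beta'_i$ together use at most $|F'(i)|\le t_i$ colors. So $\beta'$ satisfies our supposition too, and (a) follows by induction.

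(b) We show by induction on $j$ that some $\gamma\in K$ fits a frame of $R^j$ and satisfies $|\gamma_i|\le m^j_i$ and $\gamma_i\approx_{t_i(R^j)}\alpha_i$ for all $i$. For $j=0$ take $\alpha$.

To pass to $j+1$, treat in turn each $i$ with $m^{j+1}_i<m^j_i$. Transport the current coloring to a frame $F\in R^j$ with $|F(i)|=t_i(R^j)$. By Lemma~\ref{lem:palette}, we can recolor $M_i$ within $F(i)$ until it uses $m^{j+1}_i$ colors. The bounds needed for further transports in $\Phi(m^j)$ remain valid.

In the limit, $|\gamma_i|=m_i$ by (a). One more transport takes $\gamma$ to any frame of $R$.\qed
\end{proof}

Thus $R_\alpha$ is the set of all frames fitted by members of $K$, and $(m_\alpha)_i$ is the least number of colors that a member of $K$ uses on $M_i$. In particular, the pair $(R_\alpha,m_\alpha)$ depends only on $K$. We call $\alpha$ {\em reduced} if $|\alpha_i|=(m_\alpha)_i$ for all $i$.

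\begin{lem}
\label{lem:criterion}
Two colorings $\alpha$ and $\beta$ lie in the same component of $\C_k(G)$ if and only if $R_\alpha=R_\beta$ and $\alpha_i\approx_{t_i(R_\alpha)}\beta_i$ for all $i$.
\end{lem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:component}. Suppose that they hold, and write $R=R_\alpha$ and $t_i=t_i(R)$. Then $m_\alpha=m_\beta$. By Lemma~\ref{lem:component}, we may assume that $\alpha$ and $\beta$ are reduced and fit the same frame $F\in R$.

Replace $\alpha_i$ by $\beta_i$ for one $i$ at a time. Consider two consecutive colorings in this list, differing only on $M_i$. Transport both to a frame $F'\in R$ with $|F'(i)|=t_i$. By Lemma~\ref{lem:transport}, the results still differ only on $M_i$, and their restrictions to $M_i$ lie in one $t_i$-class. By Lemma~\ref{lem:palette}(c), they are joined by recoloring $M_i$ within $F'(i)$. So the two colorings lie in the same component.\qed
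\end{proof}

To run the recursion we also need $\mu_k(\alpha)$. Let $\nu(R,m)$ be the least size of a set $S\subseteq[k]$ such that some $F\in R$ has $|F(i)\cap S|\ge m_i$ for all $i$.

\begin{lem}
\label{lem:mu}
We have $\mu_k(\alpha)=\nu(R_\alpha,m_\alpha)$, and the component of $\alpha$ contains a reduced coloring with this number of colors.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:component}(a), the set of colors of any member of the component is a valid choice for $S$. Conversely, given $S$ and $F$, take a reduced member $\gamma$ that fits $F$. If $\gamma_i$ uses a color outside $S$, then $|F(i)|>|F(i)\cap S|\ge|\gamma_i|$. So Lemma~\ref{lem:palette}(a) lets us rename $\gamma_i$ into $F(i)\cap S$.\qed
\end{proof}

\subsection{All Components at Once}

For connectivity we must consider all colorings. Let $\M_t(G)$ be the set of values $\mu_t(\sigma)$, over all colorings $\sigma$ with $|\sigma|\le t$. If this set is nonempty, then its least element is the chromatic number $\chi(G)$.

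Call a pair $(F_0,S)$ {\em feasible} if $F_0$ is a frame, $S\subseteq[k]$, and $|F_0(i)\cap S|\ge\chi(M_i)$ for all $i$. For such a pair we run a version of~\eqref{eq:iteration} in which every module behaves as badly as possible. Put $m^0_i=|F_0(i)\cap S|$, let $R^j$ be the component of $F_0$ in $\Phi(m^j)$, and let
\begin{equation}
\label{eq:worst}
m^{j+1}_i=\max\{\,x\in\M_{t_i(R^j)}(M_i) : x\le m^j_i\,\}.
\end{equation}
This set always contains $\chi(M_i)$. The vectors again decrease, and we call the limit $(R^*,m^*)$ the {\em outcome} of $(F_0,S)$.

\begin{lem}
\label{lem:worst}
Let $(R^*,m^*)$ be the outcome of a feasible pair $(F_0,S)$.
\begin{enumerate}[(a)]
\item Some coloring $\alpha$ with colors in $S$ has $(R_\alpha,m_\alpha)=(R^*,m^*)$.
\item If $\alpha$ is reduced, fits $F_0$ and has its colors in $S$, then $R^*\subseteq R_\alpha$ and $m^*\ge m_\alpha$.
\end{enumerate}
\end{lem}

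\begin{proof}
(a) Since $m_i^*\in\M_{t_i(R^*)}(M_i)$, we can choose $\alpha_i$ with $|\alpha_i|=\mu_{t_i(R^*)}(\alpha_i)=m^*_i$. After renaming, its colors lie in $F_0(i)\cap S$. For the resulting coloring $\alpha$, iteration~\eqref{eq:iteration} starts at $(R^*,m^*)$ and stays there.

(b) We have $m^0\ge m_\alpha$. Suppose that $m^j\ge m_\alpha$. Then $R^j\subseteq R_\alpha$, so $|\alpha_i|\le t_i(R^j)\le t_i(R_\alpha)$. As $\alpha$ is reduced, $\mu_{t_i(R^j)}(\alpha_i)=|\alpha_i|$. So $|\alpha_i|$ belongs to the set in~\eqref{eq:worst}, and $m^{j+1}\ge m_\alpha$.\qed
\end{proof}

\begin{lem}
\label{lem:connectivity}
Let $G$ be $k$-colorable.
\begin{enumerate}[(a)]
\item $\M_k(G)$ is the set of values $\nu(R^*,m^*)$ over all outcomes.
\item $\C_k(G)$ is connected if and only if all outcomes have the same set $R^*$, and $\C_{t_i(R^*)}(M_i)$ is connected for every $i$.
\end{enumerate}
\end{lem}

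\begin{proof}
(a) Every such value lies in $\M_k(G)$, by Lemmas~\ref{lem:mu} and~\ref{lem:worst}(a). Conversely, let $x\in\M_k(G)$. By Lemma~\ref{lem:mu}, there is a reduced coloring $\alpha$ with $|\alpha|=\mu_k(\alpha)=x$. Let $S$ be its set of colors and $F_0$ a frame that it fits. The outcome of $(F_0,S)$ has $\nu(R^*,m^*)\le|S|=x$. By Lemma~\ref{lem:worst}(b), also $\nu(R^*,m^*)\ge\nu(R_\alpha,m_\alpha)=x$.

(b) Suppose that $\C_k(G)$ is connected. By Lemma~\ref{lem:worst}(a), all outcomes have the same $R^*$. Take $F\in R^*$ with $|F(i)|=t_i(R^*)$. Every coloring of $M_i$ with colors in $F(i)$ extends to a coloring of $G$. By Lemmas~\ref{lem:component}(a) and~\ref{lem:palette}(c), these colorings form one component of $\C_{F(i)}(M_i)$.

Conversely, suppose that the conditions hold, and write $t_i=t_i(R^*)$. For every reduced $\alpha$ we have $R^*\subseteq R_\alpha$, by Lemma~\ref{lem:worst}(b). For every $F\in R_\alpha$, the pair $(F,[k])$ is feasible and its outcome contains $F$. So $R_\alpha=R^*$, and this extends to all colorings $\alpha$ by Lemma~\ref{lem:component}.

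By Lemma~\ref{lem:criterion}, it remains to show that $\alpha_i\approx_{t_i}\beta_i$ for all $\alpha$, $\beta$ and $i$. If $\chi(M_i)<t_i$, then $M_i$ has only one $t_i$-class, by Lemma~\ref{lem:palette}(b) and the connectivity of $\C_{t_i}(M_i)$. If $\chi(M_i)=t_i$, then adjacent frames of $R^*$ give $M_i$ the same palette, and hence all frames of $R^*$ do. This palette $P$ has size $t_i$, and both $\alpha_i$ and $\beta_i$ lie in the connected graph $\C_P(M_i)$.\qed
\end{proof}

\subsection{The Algorithm}

\begin{thm}
\label{thm:general}
Fix $k$ and $s\ge2$, and consider the graphs $G$ whose prime induced subgraphs are all $sP_2$-free. On these graphs, {\sc $\C_k$-Reachability} and {\sc $\C_k$-Connectivity} are polynomial-time solvable, and every component of $\C_k(G)$ has diameter $O(n^{2sk+2})$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:mis}, every node of the decomposition tree has at most $N=O(n^{2sk})$ frames, and we can list them. So iterations~\eqref{eq:iteration} and~\eqref{eq:worst} take polynomial time, given the values that they need for the children. Leaves of the tree are trivial.

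\smallskip
\noindent
{\it Reachability.} Working upwards, we compute $\mu_t$ of the restrictions of $\alpha$ and $\beta$ to each node $M$, for each $t\le k$ for which it is defined. To do so, rename the restriction into $[t]$ and apply Lemma~\ref{lem:mu} with $t$ colors.

We then apply Lemma~\ref{lem:criterion} from the root downwards. If $R_\alpha\ne R_\beta$, the answer is NO. Otherwise we must test $\alpha_i\approx_{t_i}\beta_i$ for each $i$, where $t_i=t_i(R_\alpha)$.
\begin{itemize}
\item If $\mu_{t_i}(\alpha_i)<t_i$, rename $\alpha_i$ and $\beta_i$ into $[t_i]$ in any way.
\item Otherwise, check that they use the same set of colors, and rename both into $[t_i]$ by the same permutation.
\end{itemize}
By Lemma~\ref{lem:palette}, what remains is one reachability question in $\C_{t_i}(M_i)$. Renaming does not affect the stored values, and each node is visited once.

\smallskip
\noindent
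{\it Connectivity.} Working upwards, we compute for each node $M$ and each $t\le k$ the set $\M_t(M)$, and whether $\C_t(M)$ is connected. If there is no feasible pair, then $M$ is not $t$-colorable. Otherwise we apply Lemma~\ref{lem:connectivity}.

\smallskip
\noindent
{\it Diameter.} We show by induction on $t\le k$ that for every node $M$, the components of $\C_t(M)$ have diameter at most $c_t|M|^2N$, for constants $c_1\le\dots\le c_k$. Components of $M$ can be treated separately, so let $M$ be connected with $|M|\ge2$. Then every child has a neighbor in the quotient, so $t_i\le t-1$ for all $i$.

The recoloring sequence built in Lemmas~\ref{lem:component}(b) and~\ref{lem:criterion} consists of $O(t|M|)$ transports and, for each $i$, at most $2t+1$ paths in a color graph of $M_i$ with at most $t-1$ colors. Its length is at most $O(t|M|^2N)+(2t+1)c_{t-1}N\sum_i|M_i|^2$, as required.\qed
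\end{proof}

Theorems~\ref{thm:prime} and~\ref{thm:general} together give our main result.

\begin{thm}
\label{thm:main}
For every fixed $k$, {\sc $\C_k$-Reachability} and {\sc $\C_k$-Connectivity} are polynomial-time solvable on $P_5$-free graphs. Moreover, for $P_5$-free $G$, every component of $\C_k(G)$ has diameter polynomial in $n$.
\end{thm}

\noindent
{\bf Remark 1.} The algorithm also decides whether a $P_5$-free graph is $k$-colorable. If a prime quotient violates Theorem~\ref{thm:prime} the answer is NO, and otherwise we test whether $\M_k(G)\ne\emptyset$. This reproves the theorem of Ho\`ang et al.~\cite{HKLSS10} for colorings without lists.

\section{Hardness Results}
\label{sec:hard}

All reductions start from {\sc Sat-Reachability}: given a formula in conjunctive normal form and two satisfying assignments, can one be turned into the other by flipping single variables, with all intermediate assignments satisfying? This is PSPACE-complete even if each clause has at most three literals, on distinct variables, and each variable occurs in at most four clauses. Indeed, the configuration-to-configuration problem for AND/OR constraint graphs~\cite{HD05} has this form, with one variable per edge, one clause per OR vertex and two clauses per AND vertex.

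We use the following fact throughout. If two satisfying assignments differ only in $x$, then every clause has a true literal on a variable other than $x$.

\subsection{Two Direct Reductions}

Our first reduction uses the construction by which Huang~\cite{Hu16} proved that {\sc 5-Coloring} is NP-complete on $P_6$-free graphs.

\begin{thm}
\label{thm:p6}
For every $k\ge5$, {\sc $\C_k$-Reachability} is PSPACE-complete on $P_6$-free graphs.
\end{thm}

\begin{proof}
By repeating literals, assume that every clause has exactly three. We build $G$ as follows.
\begin{itemize}
\item For each variable $x$, take an edge $p_xn_x$ and a vertex $d_x$. Let $X$ be the set of all these vertices.
\item For each clause $\ell_1\vee\ell_2\vee\ell_3$, take a triangle $t_1t_2t_3$ and vertices $a_1,a_2,a_3,b$. Join $a_j$ to $b$ and to the two $t_i$ with $i\ne j$.
\item Join $a_j$ to $d_x$ and $p_x$ if $\ell_j=x$, and to $d_x$ and $n_x$ if $\ell_j=\neg x$.
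\item Make the set $U$ of all triangle vertices and all vertices $b$ complete to $X$.
\end{itemize}
Let $k=5$. Color every $t_j$ with $j$, every $p_x$ with 4 and every $n_x$ with 5. These vertices lie in 5-cliques, so they can never be recolored. Hence $d_x$ has color 4 or 5, which we read as true and false respectively. Each $b$ has a color in $\{1,2,3\}$. The vertex $a_j$ has color $j$ or one {\em high} color from $\{4,5\}$, and the high color is available only if $\ell_j$ is true. If $b$ has color $j$, then $a_j$ is high. So every reachable coloring encodes a satisfying assignment, and a step changes at most one variable.

Conversely, given a satisfying assignment, choose a true literal $\ell_j$ in each clause as its {\em witness}. Color $b$ with $j$, make $a_j$ high, and give every other $a_i$ color $i$. We can change the witness to another true literal $\ell_i$ by recoloring $a_i$, $b$ and $a_j$ in this order. We can recolor $d_x$ whenever no witness is a literal of $x$. So every sequence of satisfying assignments can be followed.

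Now let $P$ be an induced path. The vertices $a_j$ of all clauses form an independent set. If $P$ meets both $U$ and $X$, then its vertices in $U\cup X$ form a subpath with at most three vertices, so $|P|\le5$. If $P$ misses $X$, then it lies in one clause gadget. It contains at most two triangle vertices and at most three of $a_1,a_2,a_3,b$, so $|P|\le5$. If $P$ misses $U$, then it consists of some of $p_x,n_x,d_x$ for one variable $x$, and of neighbors of $d_x$. If it contains $d_x$, it has at most two such neighbors. If not, these neighbors can only be ends of $P$. Again $|P|\le5$.

For $k>5$, add $k-5$ universal vertices with the new colors. They can never be recolored, and the graph remains $P_6$-free.\qed
\end{proof}

The next construction follows the idea behind the NP-hardness of list coloring on $(P_4+P_2)$-free graphs~\cite{CGKP15}. Rz\k{a}\.zewski~\cite{Rz26} recently proved NP-hardness on this class without lists.

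\begin{thm}
\label{thm:p4p2}
For some fixed $k$, {\sc $\C_k$-Reachability} is PSPACE-complete on $(P_4+P_2)$-free graphs.
\end{thm}

\begin{proof}
Split the variables greedily into nine groups so that the variables of each clause lie in different groups. Each group gets two {\em value colors}, standing for true and false. Each variable becomes a vertex whose list consists of the two value colors of its group.

For a literal $\ell$, let $c(\ell)$ be the color of its variable that makes $\ell$ false. The {\em pattern} of a clause is the set of the colors $c(\ell)$ of its literals. It contains at most one color from each group. Each pattern of size $r$ gets $r-1$ new {\em pattern colors}. The number of colors is bounded by a constant $k$.

Each clause becomes a clique with one vertex per literal $\ell$. This vertex is adjacent to its variable, and its list consists of $c(\ell)$ and the pattern colors of the clause. Finally, add a vertex $w_c$ with list $\{c\}$ for every color $c$, and join all pairs of vertices with disjoint lists. The vertices $w_c$ form a $k$-clique. So once each $w_c$ has color $c$, they can never be recolored, and they enforce the lists.

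In each clause some literal $\ell$ must have color $c(\ell)$, and this literal is true. So every reachable coloring encodes a satisfying assignment. For the converse, fix for every literal $\ell$ of a clause a coloring of the clique in which only $\ell$ has a value color; then $\ell$ is the witness. To change the witness to another true literal $\ell'$, recolor $\ell'$ with $c(\ell')$, then the third vertex if there is one, and then $\ell$. We conclude as in Theorem~\ref{thm:p6}.

It remains to show that for every edge $uv$, the set $Y$ of common non-neighbors is $P_4$-free. The list of each $y\in Y$ meets both $L(u)$ and $L(v)$.

If $u$ and $v$ lie in the same clause, then every $y$ has a pattern color of that clause. So $Y$ is a disjoint union of cliques. If $u$ is a variable and $v$ is one of its literals $\ell$, then every $y$ has $c(\ell)$ in its list. So $Y$ is a disjoint union of stars.

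Otherwise $L(u)\cap L(v)=\emptyset$. If $u$ and $v$ are both vertices $w_c$, then all lists in $Y$ contain two given colors, and $Y$ is a disjoint union of cliques. If $Y$ contains a variable, then $L(u)$ and $L(v)$ contain opposite value colors of its group. No pattern contains both, so $Y$ consists of variables of that group and is independent.

In the remaining case, $Y=Y_1\cup Y_2$. Here $Y_1$ consists of literals with their value color in $L(u)$ and a pattern color in $L(v)$, and $Y_2$ is defined symmetrically. All vertices of $Y_i$ have the same list, so $Y_i$ is independent. If both sets are nonempty, then their lists are disjoint. So $Y$ is edgeless or complete bipartite.\qed
\end{proof}

\subsection{Controllers}

The last two results concern classes on which list coloring is easy, so clause gadgets like the ones above are not available. Instead we store the assignment in a memory, and let a device with polynomially many states read and write it.

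Let $T$ be a graph with lists, and let $c_1,\ldots,c_r$ be distinct colors. A {\em controller} is a bipartite graph $B$ with sets $S_1(p),\ldots,S_r(p)\subseteq V(T)$ for each node $p$. We say that $p$ {\em locks} $c_\rho$ on $S_\rho(p)$. A list coloring $\tau$ of $T$ {\em obeys} $p$ if, for every $\rho$, no vertex of $S_\rho(p)$ has color $c_\rho$. Such a pair $(p,\tau)$ is a {\em configuration}. A {\em move} goes from one configuration to another by recoloring one vertex of $T$, or by replacing $p$ by a neighbor in $B$.

We now build a graph $G$ with lists that simulates the controller. Number the nodes of $B$ by $1,\ldots,N-1$. Put $\psi(p)=(p,N-p,0,0)$ on one side of $B$, and $\psi(p)=(0,0,p,N-p)$ on the other. For a set $K$ of nodes, let $\psi(K)$ be the coordinatewise maximum of their vectors. If $K$ is a single node or an edge, then
\begin{equation}
\label{eq:psi}
\psi(p)\le\psi(K)\quad\mbox{if and only if}\quad p\in K.
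\end{equation}

Let $J=\{0,\ldots,r\}\times[4]$. A vector $z\in\{0,\ldots,N\}^J$ consists of blocks $z^0,\ldots,z^r$ of length four. A node $p$ is {\em active} at $z$ if $\psi(p)\le z^\rho$ for all $\rho$. For each $j\in J$ take three new colors $f_j,g_j,h_j$. The vertices of $G$ fall into the following {\em types}.
\begin{itemize}
\item The type $T$, with its own edges and lists.
\item The type $A$ has a vertex $a_z$ with list $\{f_j: z_j<N\}$ for each $z$ at which no node is active.
\item For $j\in J$, the type $U_j$ has vertices $u_{j,l}$ with list $\{f_j,g_j\}$, and the type $V_j$ has vertices $v_{j,l}$ with list $\{g_j,h_j\}$, for $l\in[N]$.
\item For $\rho\in[r]$, the type $X_\rho$ has a vertex $x_{\rho,p}$ with {\em threshold} $\psi(p)$ for each node $p$. The type $X_0$ has a vertex with threshold $\psi(\{p,p'\})$ for each pair of distinct nonadjacent nodes. A vertex of $X_\rho$ with threshold $y$ has the list $\{h_{(\rho,e)}: y_e>0\}$, together with $c_\rho$ if $\rho\ge1$.
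\end{itemize}
Every type other than $T$ is independent. The following pairs of types are {\em linked}, with the edges indicated, where $j=(\rho,e)$.
\begin{itemize}
\item $A$ and $U_j$: join $a_z$ to $u_{j,l}$ if $l\le z_j+1$.
\item $U_j$ and $V_j$: join $u_{j,l}$ to $v_{j,l'}$ if $l'\le l$.
\item $V_j$ and $X_\rho$: join $v_{j,l}$ to a vertex with threshold $y$ if $l\ge y_e$.
\item $X_\rho$ and $T$, for $\rho\ge1$: join $x_{\rho,p}$ to $S_\rho(p)$.
\end{itemize}
Any two other types have disjoint lists, and we make them complete to each other. The links form a graph on the types with no cycle of length 3 or 4. For fixed $r$ the construction takes polynomial time, and it adds $12(r+1)$ colors.

\begin{lem}
\label{lem:simulate}
From each configuration one can compute a list coloring of $G$ in polynomial time, such that two configurations are joined by moves if and only if their list colorings are joined by a recoloring sequence that respects the lists.
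\end{lem}

\begin{proof}
Let $K$ be a node or an edge of $B$, and let $\tau$ obey every node in $K$. Let $z$ have all blocks equal to $\psi(K)$. A {\em standard coloring} for $(K,\tau)$ extends $\tau$ as follows.
\begin{itemize}
\item The pair $(u_{j,l},v_{j,l})$ gets the colors $(g_j,h_j)$ if $l\le z_j$, and $(f_j,g_j)$ otherwise.
\item Each $a_{z'}$ gets a color $f_j$ with $z'_j<z_j$. One exists, since no node is active at $z'$.
\item Each $x_{\rho,p}$ with $p\in K$ gets $c_\rho$. Every other vertex of $X_\rho$, with threshold $y$, gets a color $h_{(\rho,e)}$ with $y_e>\psi(K)_e$. One exists by~\eqref{eq:psi}.
\end{itemize}
The definition of the edges shows that this coloring is proper. We assign to $(p,\tau)$ any standard coloring for $(\{p\},\tau)$.

If $K\subseteq K'$, we can pass from any standard coloring for $(K,\tau)$ to any standard coloring for $(K',\tau)$. Simply recolor the types $X_\rho$, then the types $V_j$, then the types $U_j$, and then $A$. This simulates a move along an edge of $B$, by way of the standard coloring for that edge. A move that recolors $T$ can be made directly.

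For the converse, let $\gamma$ be any list coloring of $G$. Let $z_j$ be the largest $l$ for which $u_{j,l}$ has color $g_j$, or $0$ if there is none. Some node is active at $z$. Otherwise $a_z$ exists and has some color $f_j$, which forces color $g_j$ on $u_{j,z_j+1}$.

Let $x\in X_\rho$ have threshold $y\le z^\rho$. If $y_e>0$ and $j=(\rho,e)$, then $x$ is adjacent to $v_{j,z_j}$, which has color $h_j$. So $x$ has none of the colors $h_j$. For $\rho=0$, this shows that the active nodes are pairwise adjacent. For $\rho\ge1$, it shows that $x_{\rho,p}$ has color $c_\rho$ for every active $p$. So the coloring of $T$ obeys all active nodes.

Hence the configurations formed by an active node and the coloring of $T$ are joined by moves. A recoloring step inside $T$ leaves $z$ unchanged, and is a move. Any other step changes at most one coordinate of $z$, so some node is active both before and after it. In a standard coloring for $(\{p\},\tau)$, only $p$ is active.\qed
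\end{proof}

Call the controller {\em nested} if, for all $\rho,p,p'$, the set $S_\rho(p)\setminus S_\rho(p')$ is complete to $S_\rho(p')\setminus S_\rho(p)$. This holds in particular if for each $\rho$ the sets form a chain under inclusion.

\begin{lem}
\label{lem:2p2}
If the controller is nested, then every induced $2P_2$ in $G$ has an edge inside $T$.
\end{lem}

\begin{proof}
Suppose that $uv$ and $u'v'$ induce a $2P_2$, and that neither edge lies in $T$. Then the two ends of each edge have different types. Nonadjacent vertices have equal or linked types. If all four types are distinct, they form a 4-cycle of links. So we may assume that $u$ and $u'$ have the same type. The types of $v$ and $v'$ are both linked to it. As there is no triangle of links, they are equal.

Thus the $2P_2$ lies between two linked types. For the first three kinds of links this is impossible, because the neighborhoods are ordered by inclusion. For the last kind, nestedness makes the two vertices of $T$ adjacent, a contradiction.\qed
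\end{proof}

\subsection{Two Memories}

Consider an instance of {\sc Sat-Reachability} with variables $1,\ldots,n$. Let $C_{i,1},\ldots,C_{i,m_i}$ be the clauses that contain variable $i$. We define a bipartite graph $\Pi$ with three kinds of nodes.
\begin{itemize}
\item There are {\em idle} nodes $e_0$ and $e_{i,l}$, for $i\in[n]$ and $l\in[m_i]$. We put $e_{i,0}=e_0$.
\item For each literal of $C_{i,l}$ on a variable $i'\ne i$, there is a {\em read} node adjacent to $e_{i,l-1}$ and $e_{i,l}$. Its label is $(i',b)$, where $b\in\{0,1\}$ is the value that makes the literal true.
\item For each $i$, there is a {\em write} node adjacent to $e_{i,m_i}$.
\end{itemize}
A {\em run} walks in $\Pi$ while carrying an assignment. It may visit a read node labeled $(i,b)$ only if variable $i$ has value $b$. It may change variable $i$ only at the write node for $i$.

Between consecutive visits to $e_0$, a run stays in the branch of one variable $i$. It can reach the write node of this branch exactly when every $C_{i,l}$ has a true literal on another variable. So two satisfying assignments form a YES-instance if and only if some run from $e_0$ to $e_0$ turns one into the other. In both proofs below, $T$ is a disjoint union of {\em cells} $1,\ldots,n$, and cell $i$ stores variable $i$.

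\begin{thm}
\label{thm:list}
The list version of {\sc $\C_{93}$-Reachability} is PSPACE-complete on $P_5$-free graphs.
\end{thm}

\begin{proof}
Each cell has adjacent vertices $a$ and $b$ with lists $\{1,2,3\}$ and $\{1,2\}$. The vertex $a$ has three further neighbors with lists $\{1,4,5\}$, $\{3,8\}$ and $\{3,9\}$, and $b$ has one further neighbor with list $\{1,6,7\}$. These four vertices are leaves. The cell stores 0 if $b$ has color 1, and 1 otherwise. Take $B=\Pi$, with the following locks.
\begin{itemize}
\item Idle and read nodes lock 8 and 9 on all cells.
\item A read node $(i,0)$ also locks 4 on the cells $\le i$ and 5 on the cells $\ge i$. A read node $(i,1)$ does the same with 6 and 7.
\item The write node for $i$ locks 8 on the cells $<i$ and 9 on the cells $>i$.
\end{itemize}
Except in cell $i$ at the write node for $i$, some neighbor of $a$ has color 3. Then $a$ and $b$ use the colors 1 and 2 and cannot be recolored. At the write node for $i$, all leaves of cell $i$ can take colors above 3, after which $a$ and $b$ can swap colors by way of color 3.

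At a read node $(i,0)$, the leaf with list $\{1,4,5\}$ in cell $i$ must have color 1. This is possible exactly when the cell stores 0. In every other cell this leaf can use 4 or 5. Read nodes $(i,1)$ are symmetric. At an idle node, all colorings that store the same assignment are joined by recoloring leaves. So sequences of moves correspond to runs, and Lemma~\ref{lem:simulate} gives a reduction with $9+12\cdot7=93$ colors.

Every cell is a module of $G$. Shrinking each cell to one vertex gives the graph that our construction produces from an edgeless memory and a nested controller. By Lemma~\ref{lem:2p2} that graph is $2P_2$-free, and hence $P_5$-free. Since $P_5$ is prime, an induced $P_5$ in $G$ lies inside a cell or meets each cell at most once. Cells are $P_5$-free, so $G$ is $P_5$-free.\qed
\end{proof}

\begin{thm}
\label{thm:2p3}
{\sc $\C_{39}$-Reachability} is PSPACE-complete on $2P_3$-free graphs.
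\end{thm}

\begin{proof}
Now each cell is a single edge $ab$, and all lists in $T$ are $\{1,2,3\}$. The cell stores 0 if $a$ has the smaller color, and 1 otherwise. The stored value changes only when a vertex is recolored from 1 to 3 or from 3 to 1. We use three kinds of controller nodes.
\begin{itemize}
\item A {\em gap $g$} node locks 3 on the cells $\le g$ and 1 on the cells $>g$.
\item A {\em write $i$} node locks 3 on the cells $<i$ and 1 on the cells $>i$.
\item A {\em pass $(i,0)$} node has the locks of write $i$, and in cell $i$ it also locks 3 on $a$ and 1 on $b$. For a {\em pass $(i,1)$} node, exchange $a$ and $b$.
\end{itemize}
A stored value can change only in cell $i$ at a write $i$ node, and there all six colorings of the cell are connected. At a gap node the coloring is determined by the stored values. A pass node for cell $i$ forces the value in its label. It allows the cell the three colorings $(1,2),(1,3),(2,3)$, smaller color first. These form a path, whose ends obey gap $i$ and gap $i-1$ respectively.

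To obtain $B$, turn the idle nodes of $\Pi$ into gap 0 nodes, and its read nodes into pass nodes with the same labels. Replace every edge between an idle node $e$ and a read or write node $p$ for cell $i$ by a {\em ladder}. The ladder has gap nodes $e=s_0,s_1,\ldots,s_{i-1}$, where $s_g$ is a gap $g$ node and $s_{i-1}$ is adjacent to $p$. For $1\le g<i$, it has a pass $(g,0)$ node and a pass $(g,1)$ node, both adjacent to $s_{g-1}$ and $s_g$.

A ladder can be traversed with any stored values, and leaves them unchanged. So sequences of moves again correspond to runs. The graph $B$ is bipartite, with the gap nodes on one side. Two incomparable lock sets for the same color differ only in the two ends of one cell, so the controller is nested.

The graph $G$ has $3+12\cdot3=39$ colors. Add a clique with a vertex $w_c$ of color $c$ for each color, and join $w_c$ to every vertex whose list misses $c$. This clique can never be recolored and enforces the lists.

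We claim that every induced $2P_2$ still has an edge inside $T$. By Lemma~\ref{lem:2p2}, we need only consider edges $w_cu$ and $vv'$ with $vv'$ not inside $T$. Then $c\in L(v)\cap L(v')$, so $v$ and $v'$ have linked types, and $c$ is the only color that these types share. Hence $u$ is not a clique vertex. As there is no triangle of links, $u$ has one of the two types. But a vertex of either type whose list misses $c$ is complete to the other type. This contradiction proves the claim.

The edges inside $T$ form a matching, so every $P_3$ has an edge that is not inside $T$. By the claim, there is no induced $2P_3$.\qed
\end{proof}

\subsection{The Classification}

\begin{corol}
\label{cor:dichotomy}
If $H$ is an induced subgraph of $P_5$ or of $sP_2$ for some $s$, then {\sc $\C_k$-Reachability} is polynomial-time solvable on $H$-free graphs for every $k$. If there is no $s$ such that $H$ is an induced subgraph of $P_5+sP_1$ or $P_3+sP_2$, then it is PSPACE-complete for some $k$. In particular, every connected graph $H$ falls under one of these two cases.
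\end{corol}

\begin{proof}
The first statement follows from Theorems~\ref{thm:general} and~\ref{thm:main}. If $H$ contains a triangle, a longer induced cycle or an induced claw, then the $H$-free graphs include all bipartite graphs, all chordal graphs or all line graphs, respectively. On these classes the problem is PSPACE-complete for some $k$, by~\cite{BC09}, \cite{HIZ19} and~\cite{OSIZ18}. So let $H$ be a disjoint union of paths.

If $H$ has an induced $P_6$, $P_4+P_2$ or $2P_3$, apply Theorem~\ref{thm:p6}, \ref{thm:p4p2} or~\ref{thm:2p3}. Otherwise, either $H$ has a component with four or five vertices and all other components are single vertices, or $H$ is an induced subgraph of $P_3+sP_2$ for some $s$.\qed
\end{proof}

\section{Discussion}
\label{sec:discussion}

Our algorithm relies on the freedom to rename the colors inside a module. Theorem~\ref{thm:list} shows that this is essential: with lists, a module of six vertices can serve as a memory cell. It also shows that the list algorithm of~\cite{HIZ18} for bounded modular-width does not extend to the graphs of Theorem~\ref{thm:general}, unless $\mathrm{P}=\mathrm{PSPACE}$. We end with three questions.

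\medskip
\noindent
{\it 1. What is the complexity of {\sc $\C_k$-Reachability} on $(P_5+sP_1)$-free graphs, on $(P_3+sP_2)$-free graphs, and on their $H$-free subclasses?}

\smallskip
\noindent
An answer would complete Corollary~\ref{cor:dichotomy} for disconnected $H$.

\medskip
\noindent
{\it 2. Is {\sc $\C_4$-Reachability} polynomial-time solvable on $P_6$-free graphs?}

\smallskip
\noindent
This is the only value of $k$ that remains open for that class.

\medskip
\noindent
{\it 3. How must the exponents in Theorem~\ref{thm:main} depend on $k$?}

\smallskip
\noindent
Ours are $k^{O(k)}$, and we have not tried to optimize them. Some dependence is unavoidable for an algorithm that also decides $k$-colorability, unless $\mathrm{FPT}=\mathrm{W}[1]$, since that problem is W[1]-hard on $2P_2$-free graphs~\cite{Rz26}.

\end{document}
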